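\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hq}{\mathbb H}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Mod}{\mathcal M}
\newcommand{\Rinv}{\mathcal R^{\rm inv}}
\newcommand{\gradu}{\mathbf z}
\newcommand{\ra}{\partial}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}

\title[Eta invariants and moduli spaces in even dimensions]{Product formula for eta invariants and moduli spaces of nonnegatively curved metrics in even dimensions}
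\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove product formulas for eta invariants of orientation reversing isometries. We use them to show that in every even dimension $n\ge 6$ there are free cyclic quotients of $S^3\times S^{n-3}$ whose moduli spaces of metrics of nonnegative sectional curvature and of positive Ricci curvature have infinitely many components.
\end{abstract}

\maketitle

\section{Introduction}

On a closed spin manifold $M$ of even dimension the Dirac operator anticommutes with the grading, so that
$$\eta(M)=0 \ .$$
Eta invariants are the main tool for separating components of the moduli spaces $\Mod_{\sec\ge0}(M)$ and $\Mod_{\Ric>0}(M)$ of metrics of nonnegative sectional and of positive Ricci curvature. Accordingly the known manifolds with finite fundamental group for which these spaces have infinitely many components are odd-dimensional. In this paper we prove that such manifolds also exist in every even dimension $n\ge6$.

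The examples are locally symmetric spaces. Let $p\ge1$ be odd and $\zeta=ie^{2\pi i/p}$. The matrix
\begin{equation}\label{linear}
\diag(-1,1,1,1)\times\diag(\zeta,-\zeta,\zeta,\dots,\zeta)
\end{equation}
generates a free action of $\Z/4p$ on $S^3\times S^{n-3}\subset\R^4\times\C^{n/2-1}$. We show that for the quotient $M(n,p)$ both moduli spaces have infinitely many connected components (Theorem \ref{main}).

In odd dimensions the subject begins with Kreck and Stolz \cite{ks}, who treated positive Ricci curvature in dimension seven. Manifolds with finite fundamental group for which both spaces have infinitely many path components are due to Dessai, Klaus and Tuschmann \cite{dkt} in dimensions $4k+3\ge7$, to Dessai and Gonz\'alez-\'Alvaro \cite{dg} in dimension five and to Dessai \cite{de1} in dimensions $4k+1\ge9$. See also \cite{go}\cite{gw}\cite{de2}. Tuschmann and Wiemeler \cite{tw} obtained examples for nonnegative sectional curvature in all dimensions $n\ge7$ by taking products with tori. Their even-dimensional examples have infinite fundamental group and carry no metric of positive Ricci curvature. The bibliography of \cite{de2} announces a paper in preparation on positive Ricci curvature in even dimensions. We have not seen it, and it may overlap with the Ricci curvature part of our theorem. For nonnegative sectional curvature we know of no earlier even-dimensional example with finite fundamental group.

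The analytic part of the proof (\S\ref{products}) uses the standard product Dirac operators, as in Wahl's treatment of Atiyah-Patodi-Singer problems on products \cite{wa}. There the boundary operator of a product is written as a sum of anticommuting operators, so that invertibility is inherited from one factor, and two odd index classes multiply to an even one. We use this construction in the presence of a symmetry that reverses the orientation of both factors. A circle with a reflection then has index one. Multiplying by it loses no information and turns a boundary value problem in odd dimension into one to which Donnelly's theorem \cite{do} applies. The operator for two odd-dimensional factors also shows that the eta invariant of $(x,y)\mapsto(y,\tau x)$ on $X\times X$ is twice that of $\tau$ on $X$. Thus the invariant survives in even dimension, although both factors may have positive scalar curvature.

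The geometric novelty is a family of actions derived from the case $X=S^3$, $\tau=-1$. Here $X\times X$ fibers equivariantly over a three-sphere with a reflection, and we pull this fibration back by maps of degree $l$ (\S\ref{examples}). The resulting actions preserve Grove-Ziller metrics, and their eta invariants are proportional to $l$. By surgery theory the diffeomorphism type of the quotient is periodic in $l$ (\S\ref{diffeo}).

Eta invariants of non-orientable even-dimensional manifolds were introduced by Gilkey \cite{gi} and applied to positive scalar curvature by Botvinnik and Gilkey \cite{bg}. For the Lefschetz formula for orientation reversing involutions of closed odd-dimensional manifolds see Freed \cite{fr}. The plan of computing eta invariants of Grove-Ziller metrics from the fixed points in a filling is taken from \cite{dg}.

Our examples are not orientable. The question remains open for orientable manifolds of even dimension (see \S\ref{orientable}).

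\subsection*{Conventions}

Spinor bundles are complex, and metrics are of product type near the boundary. The moduli space for a curvature condition is the space of metrics satisfying it, with the $C^\infty$-topology, divided by the full diffeomorphism group. Tensor products are ungraded, and we write $A$ for $A\ten1$ or $1\ten A$ when the meaning is clear. The quaternion units are $i,\mathbf j,\mathbf k$.

\section{Eta invariants of isometries}\label{eta}

Let $X$ be a connected Riemannian spin manifold with spinor bundle $\Sp_X$, Clifford multiplication $c$ and Dirac operator $D_X$. If $X$ is even-dimensional, $\gradu$ denotes the grading operator. Let $\gamma$ be an isometry of $X$. Set $\varepsilon=-1$ if $X$ is odd-dimensional and $\gamma$ reverses the orientation, and $\varepsilon=1$ otherwise.

\begin{ddd}
A {\rm lift} of $\gamma$ is a unitary automorphism $U$ of $\Sp_X$ that covers $\gamma$, preserves the connection and fulfills $Uc(v)=\varepsilon\, c(d\gamma\, v)U$ for $v\in TX$.
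\end{ddd}

The Clifford modules defined by $c$ and $\varepsilon\, c\circ d\gamma$ are irreducible and pointwise isomorphic. Their intertwiners form a flat line bundle, whose parallel unit sections are the lifts. Hence two lifts differ by a constant phase, and a lift exists if $X$ is simply connected. On sections we have $UD_X=\varepsilon D_XU$. If $X$ is even-dimensional and $\gamma$ reverses the orientation, then $U\gradu=-\gradu U$.

Assume that $X$ is closed, that $\varepsilon=1$, and that $\gamma$ has a lift $U$ and no fixed points. We set
$$\eta_\gamma(X)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\Tr\bigl(UD_Xe^{-tD_X^2}\bigr)\,dt \ .$$
The integrand decays rapidly for $t\to0$, since the heat kernel is evaluated away from the diagonal. This is the usual equivariant eta invariant. Its absolute value does not depend on the lift.

\begin{lem}\label{const}
The number $|\eta_\gamma(X)|$ is constant along smooth paths of $\gamma$-invariant metrics with invertible Dirac operator.
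\end{lem}

\begin{proof}
We identify the spaces of $L^2$-spinors along the path as in \cite{bog}. The identification is natural, so we may take $U$ independent of the parameter $s$. Since $U$ commutes with $D=D_X$,
$$\ra_s\Bigl(t^{-1/2}\Tr(UDe^{-tD^2})\Bigr)=2\,\ra_t\Bigl(t^{1/2}\Tr(U(\ra_sD)e^{-tD^2})\Bigr) \ .$$
The bracket on the right tends to zero for $t\to0$ because $\gamma$ has no fixed points, and for $t\to\infty$ because $D$ is invertible.
\end{proof}

Now let $M$ be a closed connected non-orientable manifold of even dimension with finite fundamental group, whose universal covering $Y$ is spin. Let $\Rinv(M)$ be the open set of metrics $g$ for which the Dirac operator of the lifted metric on $Y$ is invertible. For such $g$ define
$$e(M,g)=\max_\gamma|\eta_\gamma(Y)| \ ,$$
where $\gamma$ runs through the orientation reversing deck transformations.

\begin{prop}\label{invariant}
The function $e$ is locally constant on $\Rinv(M)$ and invariant under diffeomorphisms. The set $\Rinv(M)$ contains all metrics with $\scal>0$ and all metrics with $\sec\ge0$.
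\end{prop}

\begin{proof}
Local constancy follows from Lemma \ref{const}. An isometry $(M,g)\to(M,g')$ is covered by an isometry of the universal coverings, which normalizes the deck group. As above, the latter isometry lifts to the spinor bundles and intertwines the Dirac operators. Hence $e(M,g)=e(M,g')$.

If $\scal\ge0$, then by the Lichnerowicz formula a nonzero harmonic spinor on $Y$ is parallel and forces $\scal=0$. If moreover $\sec\ge0$, then $Y$ is flat. This is impossible, since $Y$ is closed and simply connected.
\end{proof}

\section{Product formula for eta invariants}\label{products}

The product Dirac operators used in this section are those of \cite[\S4]{wa}.

\subsection{Even times odd}

Let $Y,N$ be closed connected spin manifolds, with $Y$ even-dimensional and $N$ odd-dimensional. The Dirac operator of $Y\times N$ acts on sections of $\Sp_Y\boxtimes\Sp_N$, and
\begin{equation}\label{evodd}
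D_{Y\times N}=D_Y+\gradu D_N \ ,\qquad D_{Y\times N}^2=D_Y^2+D_N^2 \ .
\end{equation}
In particular it is invertible if $D_Y$ is.

Let $\gamma$ and $\delta$ be orientation reversing isometries of $Y$ and $N$ with lifts $U$ and $R$, and assume that $\gamma$ has no fixed points. Since $U$ anticommutes with $\gradu$, the map $U\ten R$ is a lift of $\gamma\times\delta$. Set $\ind_\delta(N)=\Tr(R|_{\Ker D_N})$.

\begin{prop}\label{prodevodd}
For these lifts
$$\eta_{\gamma\times\delta}(Y\times N)=\eta_\gamma(Y)\,\ind_\delta(N) \ .$$
\end{prop}

\begin{proof}
The operator $R$ interchanges the eigenspaces of $D_N$ for $\lambda$ and $-\lambda$. Thus $\Tr(Re^{-tD_N^2})=\ind_\delta(N)$ and $\Tr(RD_Ne^{-tD_N^2})=0$. By \eqref{evodd},
$$\Tr\bigl((U\ten R)D_{Y\times N}e^{-tD_{Y\times N}^2}\bigr)=\Tr(UD_Ye^{-tD_Y^2})\,\ind_\delta(N) \ .\qedhere$$
\end{proof}

We endow $S^1=\R/2\pi\Z$ with the spin structure for which spinors are periodic functions and $D_{S^1}=i\,d/d\theta$. The reflection $r(\theta)=-\theta$ has the lift $(Rf)(\theta)=f(-\theta)$, and $\ind_r(S^1)=1$.

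\subsection{Odd times odd}

Let $\Gamma_1,\Gamma_2$ be anticommuting selfadjoint involutions on $\C^2$. For odd-dimensional spin manifolds $X_1,X_2$ the spinor bundle of $X_1\times X_2$ is $\C^2\ten(\Sp_{X_1}\boxtimes\Sp_{X_2})$, and
\begin{equation}\label{oddodd}
D_{X_1\times X_2}=\Gamma_1D_{X_1}+\Gamma_2D_{X_2} \ ,\qquad \gradu=-i\Gamma_1\Gamma_2 \ .
\end{equation}

\begin{prop}\label{flip}
Let $X$ be a closed connected spin manifold of odd dimension, and let $\tau$ be an orientation preserving isometry that has a lift and no fixed points. Then $\gamma(x,y)=(y,\tau x)$ fulfills
$$|\eta_\gamma(X\times X)|=2\,|\eta_\tau(X)| \ .$$
\end{prop}

\begin{proof}
The map $\gamma$ has no fixed points, since $\gamma^2=\tau\times\tau$. Let $T$ be a lift of $\tau$. Set $\Sigma(a\ten b)=b\ten Ta$ and $\Gamma=(\Gamma_1+\Gamma_2)/\sqrt2$. Conjugation by $\Gamma$ interchanges $\Gamma_1$ and $\Gamma_2$, so $U=\Gamma\ten\Sigma$ is a lift of $\gamma$. We have $\Tr(\Gamma\Gamma_1)=\Tr(\Gamma\Gamma_2)=\sqrt2$, and $\Tr(\Sigma(A\ten B))=\Tr(BTA)$ for trace class operators $A,B$. Hence
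$$\Tr\bigl(UD_{X\times X}e^{-tD_{X\times X}^2}\bigr)=2\sqrt2\,\Tr\bigl(TD_Xe^{-2tD_X^2}\bigr) \ .$$
Now substitute $t\mapsto t/2$ in the integral defining $\eta_\gamma$.
\end{proof}

\subsection{Manifolds with boundary}

We recall Donnelly's theorem \cite{do}. Let $X$ be a compact spin manifold of even dimension and $\beta$ an orientation preserving isometry without fixed points on $\ra X$, with a lift of finite order. Assume that $D_{\ra X}$ is invertible. Then the equivariant index of the Atiyah-Patodi-Singer problem is
\begin{equation}\label{donnelly}
\ind_\beta(X)=\sum_Fa(F)-\tfrac12\eta_\beta(\ra X) \ .
\end{equation}
The sum is over the components of the fixed set, and $a(F)$ is the same local contribution as on a closed manifold. Suppose that $F$ is oriented and that its normal bundle is a sum of complex bundles on which $d\beta$ acts by scalars. Write $x_\mu$ for the Chern roots and $e^{i\theta_\mu}$ for the corresponding scalars. Then \cite[\S III.14]{lm}
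\begin{equation}\label{local}
|a(F)|=\Bigl|\int_F\hat A(F)\prod_\mu\frac1{2\sinh\frac12(x_\mu+i\theta_\mu)}\Bigr| \ .
\end{equation}

\begin{theorem}\label{filling}
Let $W$ be a compact simply connected spin manifold of odd dimension with $\scal\ge0$. Assume that $Y=\ra W$ is nonempty and simply connected and that $D_Y$ is invertible. Let $\gamma$ be an orientation reversing isometry of finite order whose fixed set is a closed connected oriented surface $F$ in the interior. Assume that the normal bundle of $F$ is $\R\oplus E$, where $d\gamma=-1$ on the trivial line bundle $\R$ and $d\gamma$ is a complex structure on $E$. If $E$ has complex rank $m$, then
$$|\eta_\gamma(Y)|=2^{-m/2}\,\bigl|\langle c_1(E),[F]\rangle\bigr| \ .$$
\end{theorem}

\begin{proof}
We apply \eqref{donnelly} to $X=W\times S^1$ and $\beta=\gamma\times r$. Let $R_W$ be a lift of $\gamma$ of finite order. In the description \eqref{oddodd} the map $\gradu\ten R_W\ten R$ is a lift of $\beta$, since $\gradu$ anticommutes with $\Gamma_1$ and $\Gamma_2$.

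The boundary operator is the Dirac operator of $Y\times S^1$, which is invertible by \eqref{evodd}. Lifts on $Y\times S^1$ are unique up to a phase, so Prop.~\ref{prodevodd} gives $|\eta_\beta(\ra X)|=|\eta_\gamma(Y)|$.

Kernel and cokernel of the boundary value problem consist of harmonic $L^2$-spinors on $X$ with a cylindric end attached \cite{aps}. By the Lichnerowicz formula such spinors are parallel, hence zero. Thus $\ind_\beta(X)=0$.

The fixed set of $\beta$ has the components $F\times\{0\}$ and $F\times\{\pi\}$. Translation by $\pi$ on $S^1$ interchanges them. Its action $f(\theta)\mapsto f(\theta+\pi)$ on spinors commutes with the Dirac operator, the grading and the lift of $\beta$. Hence the two components have the same contribution $a$, and $|\eta_\gamma(Y)|=4|a|$.

Their normal bundle is $\R^2\oplus E$, with angle $\pi$ on the trivial bundle $\R^2$ and angle $\pi/2$ on $E$. The first summand contributes a factor of absolute value $\frac12$ to \eqref{local}. Furthermore $\hat A(F)=1$ and
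$$2\sinh\tfrac12\bigl(x+\tfrac{i\pi}2\bigr)=i\sqrt2\,\bigl(1-\tfrac i2x+O(x^2)\bigr) \ .$$
Therefore $|a|=\frac12\cdot2^{-m/2}\cdot\frac12|\langle c_1(E),[F]\rangle|$.
\end{proof}

\section{Cyclic actions on $S^3\times S^{n-3}$}\label{examples}

From now on we fix $n=2k+6$ with $k\ge0$, an odd number $p\ge1$, and $\omega=e^{2\pi i/p}$.

\subsection{The actions}

We consider $S^3$ as the group of unit quaternions. The reflection $\rho(q)=-\bar q$ fixes the sphere $S^2$ of imaginary unit quaternions. Let $B$ be the unit ball in $\Hq\oplus\C^k$ and $S=\ra B\cong S^{n-3}$. Set
$$W=S^3\times B \ ,\qquad Y=\ra W=S^3\times S \ .$$
Both are simply connected and spin.

For a smooth map $A:S^3\to S^3$ with $A\circ\rho=\rho\circ A$ we define diffeomorphisms of $W$ by
$$\gamma_A(q,v,u)=(\rho(q),A(q)v,iu) \ ,\qquad \lambda(q,v,u)=(q,v\omega,\omega u) \ .$$
They commute. Since $A(\rho(q))A(q)=-\overline{A(q)}A(q)=-1$, we have
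$$\gamma_A^2(q,v,u)=(q,-v,-u) \ .$$
Hence $\gamma_A$ and $\lambda$ generate an action of $G=\Z/4\times\Z/p$. Every subgroup of prime order is generated by $\gamma_A^2$ or by a power of $\lambda$, so the action is free on $Y$. The map $\gamma_A$ reverses the orientation. We write $M_A=Y/G$.

Write $q=z+w\mathbf j$ with $z,w\in\C$, so that $\rho(q)=-\bar z+w\mathbf j$. We will use the maps
$$A_0(q)=i \ ,\qquad A_l(q)=\frac{z+w^l\mathbf j}{|z+w^l\mathbf j|}\quad(l\ge1) \ ,$$
and abbreviate $\gamma_l=\gamma_{A_l}$ and $M_l=M_{A_l}$. The restriction $A_l:S^2\to S^2$ has degree $l$.

If $v=a+b\mathbf j$, then $iv\omega=i\omega a+i\bar\omega b\mathbf j$. In the coordinates $(a,\bar b,u)$ the generator $\gamma_0\lambda$ is therefore given by \eqref{linear}. Thus $M_0=M(n,p)$.

\subsection{The metrics}

We use the following result of Grove and Ziller \cite[Theorem 2.6]{gz}. Let $K\subset H$ be compact Lie groups, and let $K$ act orthogonally on the disk $D^2$, transitively on its boundary and with isotropy group $K'$ there. Fix a bi-invariant metric on $H$. Then $H\times_KD^2$ has an $H$-invariant metric with $\sec\ge0$ that is a product near the boundary and induces the normal homogeneous metric on $H/K'$.

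The groups need not be connected. Indeed, the metric is a quotient of a product metric on $H\times D^2$. The metric on $D^2$ is $O(2)$-invariant. The one on $H$ is obtained by enlarging the bi-invariant metric slightly along the line $\mathfrak k\cap(\mathfrak k')^\perp$. This line is invariant under all of $K$, since $\mathfrak k'$ is the kernel of $\mathfrak k\to\mathfrak{so}(2)$.

\begin{prop}\label{metrics}
For $l\ge1$ there is a metric with $\sec\ge0$ on $W$, of product type near the boundary, that is invariant under $\gamma_l$ and $\lambda$.
\end{prop}

\begin{proof}
On $P=S^3\times S^3$ consider $\gamma_P(q,v)=(\rho(q),A_l(q)v)$ and the commuting circle actions
$$\psi_s(z,w,v)=(z,e^{2is}w,e^{ils}v) \ ,\qquad \phi_t(z,w,v)=(e^{-2it}z,w,e^{it}v) \ .$$
Since $\mathbf je^{it}=e^{-it}\mathbf j$, we have
$$A_l(z,e^{2is}w)=e^{ils}A_l(z,w)e^{-ils} \ ,\qquad A_l(e^{-2it}z,w)=e^{-it}A_l(z,w)e^{-it} \ .$$
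It follows that $\gamma_P\psi_s=\psi_s\gamma_P$ and $\gamma_P\phi_t=\phi_{-t}\gamma_P$. All these maps commute with the action of $Sp(1)$ by right multiplication on $v$. We obtain an action of the compact group
$$H=(T^2\rtimes\Z/4)\times Sp(1)$$
on $P$.

The orbits are the level sets of $|w|$. They are hypersurfaces, except for $\{w=0\}$ and $\{z=0\}$, which have codimension two. By the slice theorem $P$ is the union of two disk bundles $H\times_{K_\pm}D^2$, glued along a principal orbit. The result of Grove and Ziller, applied to both halves, gives an $H$-invariant metric with $\sec\ge0$ on $P$.

Endow $B$ with a rotationally symmetric metric with $\sec\ge0$ that is a product near the boundary. The map
$$P\times B\to W \ ,\qquad (q,v;h,u)\mapsto(q,vh,u)$$
is the quotient by the free isometric $Sp(1)$-action $(q,v;h,u)\mapsto(q,va;a^{-1}h,u)$. By O'Neill's formula the quotient metric has $\sec\ge0$, and it is a product near the boundary. The maps $\gamma_l$ and $\lambda$ are induced by the isometries
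$$\gamma_P\times\bigl((h,u)\mapsto(h,iu)\bigr) \ ,\qquad {\rm id}_P\times\bigl((h,u)\mapsto(h\omega,\omega u)\bigr) \ ,$$
which commute with $Sp(1)$.
\end{proof}

The boundary metric has $\sec\ge0$ as well. It descends to a metric $g_l$ on $M_l$.

\subsection{The eta invariants}

\begin{prop}\label{value}
For $l\ge1$ and the metric of Prop.~\ref{metrics},
$$|\eta_{\gamma_l}(Y)|=2^{-k/2}\,l \ .$$
In particular $e(M_l,g_l)\ge2^{-k/2}l$.
\end{prop}

\begin{proof}
By Prop.~\ref{invariant} the operator $D_Y$ is invertible. The fixed set of $\gamma_l$ in $W$ is $F=S^2\times\{0\}$. Its normal bundle is $\R\oplus E$ with $E=F\times(\Hq\oplus\C^k)$. The differential acts by $-1$ on $\R$, and on the fiber of $E$ over $q$ by the complex structure $(v,u)\mapsto(A_l(q)v,iu)$. Thus Theorem \ref{filling} applies with $m=k+2$.

Let $E_1$ be the bundle $S^2\times\Hq$ with the complex structure $v\mapsto qv$ over $q$. The map $(a,v)\mapsto(aia^{-1},av)$ identifies $S^3\times_{U(1)}\Hq$ with $E_1$, where $U(1)$ acts on $\Hq=\C\oplus\C\mathbf j$ by left multiplication. Hence $E_1$ is the sum of two copies of a Hopf bundle, and $\langle c_1(E_1),[S^2]\rangle=\pm2$. Since $E=A_l^*E_1\oplus\C^k$, we get $\langle c_1(E),[F]\rangle=\pm2l$.
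\end{proof}

Prop.~\ref{flip} gives a check on the constant. For $k=0$ and $l=1$ the coordinates $x=v$, $y=qv$ turn $\gamma_1$ into $(x,y)\mapsto(y,-x)$. The antipodal map of the round three-sphere has $|\eta|=\frac12$. So the product of round metrics has $|\eta_{\gamma_1}|=1$, which is the value found above.

\section{The diffeomorphism type}\label{diffeo}

Let $L=S/\langle-1,\lambda\rangle$. For a smooth map $J$ from a manifold $X$ to $S^2$ define
$$C(J)=(X\times[-1,1]\times S)/G \ ,$$
where $\lambda$ acts on $S$ as before and the generator of $\Z/4$ acts by
$$(x,t,v,u)\mapsto(x,-t,J(x)v,iu) \ .$$
Let $Z$ be the manifold obtained when $X$ is a point mapped to $i$. Then $C(J)\to X$ is a smooth bundle with fiber $Z$. Its fiberwise boundary is identified with $X\times L$ by setting $t=1$. With this identification $C(J)$ is the pullback of $C({\rm id}_{S^2})$ under $J$.

For $J:S^2\to S^2$ we set $M(J)=(D^3\times L)\cup_{S^2\times L}C(J)$.

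\begin{lem}\label{degree}
Up to diffeomorphism $M(J)$ depends only on the degree of $J$, and $M_A\cong M(A|_{S^2})$.
\end{lem}

\begin{proof}
A smooth homotopy of maps $J$, or of $\rho$-equivariant maps $A$, defines a smooth fiber bundle over an interval. Hence it does not change the diffeomorphism type. This proves the first assertion.

After an equivariant homotopy that is constant on $S^2$ we may assume that $A$ is independent of $t$ on an invariant collar $S^2\times[-1,1]\subset S^3$. The part of $M_A$ over the collar is then $C(A|_{S^2})$. The two complementary balls are interchanged by $\rho$, and $\gamma_A^2=-1$ on $S$. So the remaining part is $D^3\times L$.
\end{proof}

We need two facts from surgery theory. Let $X$ be a compact connected smooth manifold of dimension $n\ge6$ with fundamental group $\pi$ and orientation character $w_1$. Let $\mathcal S_\ra(X)$ be its simple structure set relative to the boundary. Two simple homotopy equivalences $X',X''\to X$ that are diffeomorphisms on the boundary can represent the same element only if $X'$ and $X''$ are diffeomorphic relative to the boundary. The first fact is that there is a map
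\begin{equation}\label{surgery}
\mathcal S_\ra(X)\longrightarrow[X/\ra X,G/O]
\end{equation}
whose nonempty fibers are orbits of the group $L^s_{n+1}(\Z\pi,w_1)$, see \cite[\S10]{w1}. The second is that this group is finite if $\pi$ is finite and $n+1$ is odd \cite{w2}.

\begin{prop}\label{periodic}
There is an integer $N\ge1$ such that $M_{l+N}$ is diffeomorphic to $M_l$ for all $l\ge0$.
\end{prop}

\begin{proof}
The manifold $Z$ has dimension $n-2$. It deformation retracts onto the lens space $S/G$ at $t=0$, and the inclusion of $\ra Z=L$ corresponds to the double covering $L\to S/G$. Both lens spaces are rational homology spheres. Hence
\begin{equation}\label{acyclic}
H^*(Z,\ra Z;\Q)=0 \ .
\end{equation}

Let $\mathcal E$ be the space of continuous maps $Z\to Z$ that are the identity on $\ra Z$. We claim that $\pi_1(\mathcal E,{\rm id})$ is finite. Its elements are the homotopy classes, relative to the boundary, of maps $Z\times[0,1]\to Z$ that equal the projection on the boundary. The group $\pi_1(Z)=G$ is finite. The higher obstructions to a homotopy between two such maps lie in the groups
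$$H^d\bigl(Z\times[0,1],\ra(Z\times[0,1]);\pi_d(Z)\bigr) \ ,\qquad d\ge2 \ ,$$
with local coefficients. Since $S$ is an odd-dimensional sphere, $\pi_d(Z)=\pi_d(S)$ is finite for $d\ne n-3$. For $d=n-3$ the coefficient system is the constant system $\Z$, because $G$ preserves the orientation of $S$, and the cohomology group is finite by \eqref{acyclic}. This proves the claim.

For $a\in\Z$ choose a smooth map $J_a:D^2\to S^2$ of degree $a$ that equals $i$ near $\ra D^2$. The boundary of $C(J_a)$ is identified with that of $D^2\times Z$. Trivialize $C(J_a)$ over $D^2$, compatibly with the given trivialization of the fiberwise boundary. Over $\ra D^2$ the identification then becomes a loop of diffeomorphisms of $Z$ fixing $\ra Z$, which we may take to be based at the identity. Its class in $\pi_1(\mathcal E)$ is $a$ times the class for $J_1$, by naturality under pullback.

If $a$ is a multiple of the order of $\pi_1(\mathcal E)$, the loop extends to a map $D^2\to\mathcal E$. This extension defines a homotopy equivalence
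$$f_a:C(J_a)\to D^2\times Z$$
that equals the given identification on the boundary. Since $D^2$ is contractible, $f_a$ is freely homotopic to the chosen trivialization. Hence it is simple and defines an element of $\mathcal S_\ra(D^2\times Z)$.

This set is finite. Indeed, $G/O$ is an infinite loop space with finitely generated homotopy groups, so the target of \eqref{surgery} is finite by \eqref{acyclic}. The fibers are finite because $G$ is finite and $n$ is even. Consequently there are $a<b$ such that $C(J_a)$ and $C(J_b)$ are diffeomorphic relative to the boundary.

Given $l$, choose a map $S^2\to S^2$ of degree $l-a$ that equals $i$ on a disk. Replacing it on this disk by $J_a$ and by $J_b$ gives maps $J,J'$ of degrees $l$ and $l+b-a$. The manifold $M(J')$ arises from $M(J)$ by replacing $C(J_a)$ with $C(J_b)$, so the two are diffeomorphic. By Lemma \ref{degree} the assertion holds with $N=b-a$.
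\end{proof}

\section{Moduli spaces}

\begin{theorem}\label{main}
Let $n\ge6$ be even and $p\ge1$ odd. Let $M$ be one of the manifolds $M_l$ with $l\ge0$, for instance $M=M(n,p)$. Then $\Mod_{\sec\ge0}(M)$ and $\Mod_{\Ric>0}(M)$ have infinitely many connected components.
\end{theorem}

\begin{proof}
By Prop.~\ref{periodic} we may transport the metrics $g_{l+\nu N}$, $\nu\ge1$, to metrics $h_\nu$ on $M$. They have $\sec\ge0$. By Prop.~\ref{invariant} and Prop.~\ref{value},
$$e(M,h_\nu)\ge2^{-k/2}(l+\nu N) \ .$$
Thus $e$ induces an unbounded locally constant function on $\Mod_{\sec\ge0}(M)$. This gives the first assertion.

B\"ohm and Wilking proved that on a closed manifold with finite fundamental group the Ricci flow starting at a metric with $\sec\ge0$ has $\Ric>0$ for small positive times \cite[Theorem A and its proof]{bw}. The set $\Rinv(M)$ is open and $e$ is locally constant on it. Hence the value $e(M,h_\nu)$ is also attained at a metric with $\Ric>0$, and $e$ induces an unbounded locally constant function on $\Mod_{\Ric>0}(M)$.
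\end{proof}

The argument also shows that infinitely many of these metrics of positive Ricci curvature lie in pairwise different components of the moduli space of metrics of positive scalar curvature. For different $p$ the manifolds have different fundamental groups, so there are infinitely many homotopy types of examples in each even dimension $n\ge6$. Together with the odd-dimensional results of \cite{dkt}\cite{dg}\cite{de1} we obtain:

\begin{cor}
In every dimension $n\ge5$ there is a closed manifold with finite fundamental group for which $\Mod_{\sec\ge0}$ and $\Mod_{\Ric>0}$ have infinitely many path components.
\end{cor}

\section{Further remarks}

\subsection{Squares of odd-dimensional examples}

Prop.~\ref{flip} yields further examples without any surgery theory. Let $X$ be a closed simply connected spin manifold of odd dimension with a free orientation preserving involution $\tau$. Then $(x,y)\mapsto(y,\tau x)$ generates a free action of $\Z/4$ on $X\times X$ and reverses the orientation. Denote the quotient by $M$.

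\begin{prop}
If $|\eta_\tau(X)|$ is unbounded on the set of $\tau$-invariant metrics with $\sec\ge0$, then $\Mod_{\sec\ge0}(M)$ has infinitely many connected components. The same holds with $\Ric>0$ in place of $\sec\ge0$.
\end{prop}

\begin{proof}
For an invariant metric $g$ the product metric $g\oplus g$ descends to $M$ and satisfies the same curvature condition. By Prop.~\ref{flip} we have $e(M,g\oplus g)\ge2|\eta_\tau(X,g)|$. Now apply Prop.~\ref{invariant}.
\end{proof}

\subsection{Orientable manifolds}\label{orientable}

If $\gamma$ preserves the orientation of an even-dimensional manifold, then its lift commutes with the grading and $\eta_\gamma=0$. Our invariant therefore gives no information on orientable manifolds of even dimension, in particular none on simply connected ones. The construction does not reach dimension four either. We do not know whether Theorem \ref{main} has an analogue in these cases.

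\end{document}
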